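# On the separation of real components by the Brauer group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every union of connected components of a smooth projective real surface is the non-split locus of a quaternion Azumaya algebra. On an arbitrary smooth surface we find the least degree of an Azumaya algebra with a prescribed non-split locus.

For projective varieties of dimension $d$ with arbitrary singularities, we prove that étale cohomology separates the real components in degree $2d-\sigma(d)$, where $\sigma(d)$ is the sum of the binary digits of $d$. This degree is optimal for every $d$.

We also give a formula for the Brauer group of any smooth projective surface with a real point.

## §0. Formulation of basic results

Let $X$ be an algebraic variety over $\mathbb R$, let $G=\{1,g\}=\mathrm{Gal}(\mathbb C/\mathbb R)$, and let $s$ be the number of connected components of $X(\mathbb R)$. We identify the elements of $(\mathbb Z/2)^s$ with the unions $\Theta$ of components. Put $Br(X)=H^2_{et}(X;\mathbb G_m)$. Evaluation at real points gives a homomorphism
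$$\xi:{}_2Br(X)\to(\mathbb Z/2)^s. \tag{0–1}$$
A Brauer class, or an Azumaya algebra, *cuts out* $\Theta$ if $\Theta$ is the set of real points where it does not split.

In every degree there is a similar map
$$\xi_n:H^n_{et}(X;\mathbb F_2)=H^n_G(X(\mathbb C);\mathbb F_2)\to(\mathbb Z/2)^s. \tag{0–2}$$
By the Kummer sequence, $\xi$ and $\xi_2$ have the same image.

Nikulin [N, Theorem 0.1], extending a result of Colliot-Thélène and Parimala [CT-P], proved that $\xi$ is onto for a smooth projective $X$ if
$$H^3(X(\mathbb C)/G;\mathbb F_2)\to H^3(X(\mathbb R);\mathbb F_2)$$
is injective. He also proposed the study of the maps (0–2) [N, Remark 1.8].

Krasnov [Kr2, Corollary 3.2] then showed that $\xi_d$ is onto for every smooth projective variety of dimension $d$, and van Hamel [vH, Theorem 2.8] removed projectivity. Thus $\xi$ is onto for all smooth surfaces. A section of $\xi_d$ sends $\Theta$ to the equivariant class $\gamma(\Theta)$ of the closed submanifold $\Theta\subset X(\mathbb C)$; see [B-W1, Remark 1.6(ii)]. The optimality of the degree $d$ for smooth varieties is studied by Benoist and Lerbet [B-L].

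We address two questions which these results leave open. How small can the separating algebras be? What happens on singular varieties?

For a smooth surface $X$, let $\alpha(\Theta)\in{}_2Br(X)$ be the image of $\gamma(\Theta)$. Call $\Theta$ *generically basic* if there are a dense Zariski open set $V\subset X$ and invertible functions $f_1,f_2$ on $V$ such that
$$\Theta\cap V(\mathbb R)=\{f_1>0,\ f_2>0\}.$$

**Theorem 0.1.** *Let $X$ be a smooth connected real surface, not necessarily projective, and let $\Theta$ be a union of components of $X(\mathbb R)$. The following conditions are equivalent:*

*(i) a quaternion Azumaya algebra on $X$ cuts out $\Theta$;*

*(ii) $\alpha(\Theta)$ is the class of a quaternion Azumaya algebra on $X$;*

*(iii) $\Theta$ is generically basic.*

*They hold whenever $\Theta$ is compact. When they fail, the least degree of an Azumaya algebra cutting out $\Theta$ is $4$.*

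**Corollary 0.2.** *For a smooth projective real surface $X$, the map (0–1) has a homomorphic section all of whose values are classes of quaternion Azumaya algebras. Consequently, every union of components of $X(\mathbb R)$ is the image of the real locus of a conic bundle over $X$ without degenerate fibres.*

The closest earlier work is Benoist's solution of the period–index problem for unramified classes on real surfaces, and for classes vanishing at all real points [B, Theorems 0.4 and 0.5]. Corollary 0.2 can also be deduced from it, by applying [B, Theorem 0.5] to $\gamma(\Theta)+c_1(K_X)$.

In Theorem 0.1 the class $\alpha(\Theta)$ may be both ramified at infinity and non-zero at real points, so those theorems do not apply. Our proof does not use them, but it follows Benoist's strategy of moving a double cover into a Noether–Lefschetz locus.

We now drop smoothness. Let $\sigma(d)$ be the number of ones in the binary expansion of $d$.

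**Theorem 0.3.** *Let $d\ge1$.*

*(i) For every projective real variety $X$ of dimension at most $d$, with arbitrary singularities, $\xi_n$ is onto for all $n\ge 2d-\sigma(d)$.*

*(ii) There is a normal, geometrically integral, projective real variety of dimension $d$ for which $\xi_n$ is not onto for any $n<2d-\sigma(d)$.*

For $d=1,2,3,4,5$ the optimal degree is therefore $1,3,4,7,8$. In particular, (0–1) is not onto for a certain normal rational surface. So smoothness cannot be weakened to normality in Corollary 0.2.

The number $2d-\sigma(d)$ is familiar from Massey's theorem on dual Stiefel–Whitney classes [Ma]. Related vanishing theorems for smooth varieties without real points are in [B-W2]. In the singular case we use Voevodsky's Milnor operations, in a way suggested by their use for anisotropic varieties in [V2] and [Vi].

Next we remove the hypothesis $H^3(X(\mathbb C)/G;\mathbb F_2)=0$ from Nikulin's formula for $\dim{}_2Br(X)$ [N, Theorem 0.4]. Let $b_2^-$ be the dimension of the anti-invariant part of $H^2(X(\mathbb C);\mathbb Q)$. Let $\rho(X)$ be the Picard number over $\mathbb R$, and $q$ the irregularity.

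**Theorem 0.4.** *Let $X$ be a smooth connected projective real surface with $X(\mathbb R)\ne\emptyset$. Put*
$$A=H_1(X(\mathbb C),X(\mathbb R);\mathbb Z)\,/\,\mathrm{Im}(1+g).$$
*Then*
$$Br(X)\cong(\mathbb Q/\mathbb Z)^{b_2^--\rho(X)}\oplus(\mathbb Z/2)^s\oplus\mathrm{Tors}\,A.$$
*In particular,*
$$\dim{}_2Br(X)=2s-1+b_2^--\rho(X)+k-q,$$
*where $k$ is the dimension of the cokernel of $H_1(X(\mathbb R);\mathbb F_2)\to H_1(X(\mathbb C)/G;\mathbb F_2)$.*

Nikulin's hypothesis forces $k=q=0$. The method here is integral equivariant homology. It is the one by which Mangolte and van Hamel [M-vH] treated Enriques surfaces; see also [Kr3].

Finally, in the remaining dimensions we replace Nikulin's sufficient condition by a necessary and sufficient one. This elementary complement is closely related to the duality theorems of [B-W1] and [B-L].

**Proposition 0.5.** *Let $X$ be smooth, connected and projective of dimension at least $3$. Let $Y\subset X$ be a smooth threefold which is a complete intersection of ample divisors and meets every component of $X(\mathbb R)$; take $Y=X$ in dimension $3$. Then $\Theta$ lies in the image of (0–1) if and only if the class of $\Theta\cap Y(\mathbb R)$ in $H_3(Y(\mathbb C)/G;\mathbb F_2)$ is zero.*

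The natural extension of Corollary 0.2 to smooth projective varieties of dimension $d\ge3$ would say that $\gamma(\Theta)$ is a single symbol in $H^d(\mathbb R(X);\mathbb F_2)$. We do not prove this.

## §1. The proof of Theorem 0.1

The main step is the implication (iii) ⇒ (ii). We construct a double cover on which the preimage of $\Theta$ is an integral cycle. We then cancel the periods of this cycle by an even multiple of a sum of vanishing cycles.

Suppose that $\Theta\ne\emptyset$ is generically basic, with $V,f_1,f_2$ as in the definition. Choose a smooth projective surface $S\supset V$ such that $S\setminus V$ is a normal crossings divisor with smooth components. We use the following notation:

- $P$ is the closure of $\Theta\cap V(\mathbb R)$ in $S(\mathbb R)$.
- $R$ is the sum of the components of $S\setminus V$ along which $f_1$ or $f_2$ has odd order.
- $r$ is the canonical section of $\mathcal O(R)$.

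Line bundles are written additively. A real section of a line bundle $2L$ has a well-defined sign at each real point.

**Lemma 1.1.** *At each point of $P$ there are real local coordinates $x,y$ in which the pair $(R;P)$ has one of the forms*
$$(\emptyset;\ \mathbb R^2),\qquad(x=0;\ x\ge0),\qquad(xy=0;\ x,y\ge0),\qquad(xy=0;\ xy\ge0).$$

*Proof.* The components of $S\setminus V$ through a real point are smooth real curves. So locally $f_1,f_2$ are monomials times units, and $P$ is a non-empty union of closed quadrants.

If an axis is not in $R$, the reflection in it preserves $P$. If an axis is in $R$, one of the $f_j$ changes sign across it, so $P$ contains no two quadrants adjacent along it. This leaves the four cases listed. ∎

We call the points of the last two types *corners*. By the lemma, the real line bundle $\mathcal O(R)|_P$ has an orientation for which $r>0$ on $P\setminus R$.

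A real section $b$ of $2L-R$ will be called *admissible* if it has no zero on $P$ and $rb<0$ on $P\setminus R$. This is an open condition on $b$.

**Lemma 1.2.** *There are a line bundle $L$ with $K_S+L\in2\,\mathrm{Pic}\,S$, an admissible section $b_0\in H^0(S;2L-R)$, and a finite $G$-invariant set $W$ of non-real points outside $R$, with the following properties:*

*(a) the curve $b_0=0$ has an ordinary node at each point of $W$;*

*(b) no non-zero section of $K_S+L$ vanishes on $W$;*

*(c) the complex sections of $2L-R$ take arbitrary values on $W$.*

*Proof.* Let $H$ be very ample, and let $h$ be the sum of the squares of a basis of $H^0(S;H)$.

Choose a continuous section of $-2K_S-R$ on $S(\mathbb R)$ which has no zero on $P$ and whose product with $r$ is negative on $P\setminus R$. By the Stone–Weierstrass theorem we can take it of the form $a/h^n$, where $a$ is an algebraic section of
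$$N=-2K_S-R+2nH.$$
Multiplying $a$ by a power of $h$, we may assume that $n$ is even and that $N-K_S$ is ample. Fix $l$ with $2l>n$ and put
$$D=2lH,\qquad L=-K_S+nH+2D.$$
Then $K_S+L=nH+2D$ is divisible by $2$, and $2L-R=N+4D$.

Choose general complex sections $d_1,d_2$ of $D$ close to $h^l$, and put $d_3=\bar d_1$, $d_4=\bar d_2$. The curves $D_j=\{d_j=0\}$ contain no real point. Such quadruples are Zariski dense in $H^0(S_{\mathbb C};D)^4$. So we may assume that the $D_j$ are smooth, irreducible and pairwise transversal, that no three of them meet, and that $ra$ does not vanish at their intersection points.

Let $W$ be the set of these intersection points, and put $b_0=a\,d_1d_2d_3d_4$. This section is admissible and satisfies (a).

Each $D_j$ contains $3D^2$ points of $W$, and $(nH+2D)\cdot D<3D^2$. Hence a section of $K_S+L$ vanishing on $W$ is divisible by $d_1d_2d_3d_4$. The quotient is a section of $nH-2D$, so it is zero. This proves (b).

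By Kodaira vanishing, $H^1(N+D)=H^2(N)=0$. The Koszul resolution then shows that sections of $N+2D$ take arbitrary values on $D_1\cap D_2$. After multiplication by $d_3d_4$ they vanish on the rest of $W$. The same argument applies to each pair of indices, which proves (c). ∎

For an admissible $b$, let $T_b$ be the double cover $z^2=rb$ of $S$, embedded in the total space of $L$. Since $rb$ takes negative values, $\mathbb R(T_b)$ is a quadratic field extension of $\mathbb R(S)$. Let $\widetilde T_b$ be the minimal resolution of the normalization of $T_b$.

The dualizing sheaf of $T_b$ is the pull-back of $K_S+L$. Thus every holomorphic $2$-form on $\widetilde T_b$ is the sum of a form pulled back from $S$ and a form
$$\varphi/z,\qquad\varphi\in H^0(S_{\mathbb C};K_S+L). \tag{1–1}$$

Write $\mathbb Z(1)$ for $\mathbb Z$ with $g$ acting by $-1$. Complex conjugation preserves the orientation of a complex surface. Hence a closed invariant oriented $2$-dimensional submanifold, whose orientation is reversed by $g$, has a class in $H^2_G(\,\cdot\,;\mathbb Z(1))$.

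**Lemma 1.3.** *There is a class $\eta_b\in H^2_G(\widetilde T_b(\mathbb C);\mathbb Z(1))$ with the following properties:*

*(a) on a dense Zariski open set, its reduction modulo $2$ is the pull-back of $\gamma(\Theta)$;*

*(b) it pairs to zero with the holomorphic $2$-forms coming from $S$;*

*(c) its pairing with a holomorphic form (1–1) is $i\,\Pi(b)(\varphi)$, where $\Pi(b)\in H^0(S;K_S+L)^*$ is a real linear form depending smoothly on $b$.*

*Proof.* Let $\Sigma\subset T_b(\mathbb C)$ be the preimage of $P$ with its corners removed. By Lemma 1.1, both $T_b$ and $\Sigma$ are smooth along $\Sigma$. For instance, over a half-plane $x\ge0$ the functions $z,y$ are coordinates on $T_b$, and $\Sigma=\{z\in i\mathbb R,\ y\in\mathbb R\}$. Since $z$ is purely imaginary on $\Sigma$, complex conjugation acts on $\Sigma$ as the deck transformation $z\mapsto-z$.

As $K_S+L$ is a square, we can speak of its positive local sections $\varphi$. For these, the forms $\varphi/(iz)$ are real and nowhere zero on $\Sigma$. They orient $\Sigma$, and the deck transformation reverses this orientation.

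Over each corner, $T_b$ has an ordinary double point. Let $C\subset\widetilde T_b$ be the union of the corresponding exceptional conics. The surface $\Sigma$ is closed in the complement of $C$ and defines a class there. The obstruction to extending this class across $C$ lies in $H^1_G(C(\mathbb C);\mathbb Z)=0$. Let $\eta_b$ be an extension.

Property (a) holds over the part of $V$ where the cover is étale.

A holomorphic $2$-form restricts to zero on $C$, so its pairing with $\eta_b$ is its integral over $\Sigma$. This integral vanishes for forms invariant under the deck transformation, which gives (b). For real $\varphi$,
$$\int_\Sigma\frac{\varphi}{z}=2i\int_P\frac{\varphi}{\sqrt{-rb}},$$
where the last integrand is regarded as a density with the sign of $\varphi$. Since $|r|^{-1/2}$ is integrable and $b$ has no zero on $P$, the integral depends smoothly on $b$. This gives (c). ∎

**Lemma 1.4.** *For some admissible $b$ there is a class $\delta\in H^2_G(\widetilde T_b(\mathbb C);\mathbb Z(1))$ such that $\eta_b+2\delta$ pairs to zero with all holomorphic $2$-forms on $\widetilde T_b$.*

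*Proof.* Write $W=W_+\sqcup g(W_+)$ and trivialize $L$ near each $w\in W_+$. By the holomorphic Morse lemma with parameters, there are coordinates $u,v$ near $w$, depending holomorphically on $b$ near $b_0$, in which
$$rb=\varepsilon_w(b)-u^2-v^2.$$
Here $\varepsilon_w(b_0)=0$, and the differential of $\varepsilon_w$ at $b_0$ is $\dot b\mapsto(r\dot b)(w)$.

By Lemma 1.2(c), the map $b\mapsto(\varepsilon_w(b))$ from real sections to $\mathbb C^{W_+}$ is a submersion at $b_0$. So there is a smooth family of admissible sections $b_t$, defined for small $t\in\mathbb C^{W_+}$ and equal to $b_0$ at $t=0$, such that
$$\varepsilon_w(b_t)=t_w^2.$$

Over a neighbourhood of $w$, the surface $T_{b_t}$ has the equation $u^2+v^2+z^2=t_w^2$. If $t_w\ne0$, its smooth locus contains the oriented sphere $\Delta_w=t_wS^2$, where $S^2\subset\mathbb R^3$ is the unit sphere. If $t_w=0$, put $\Delta_w=0$. The cycle
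$$\Delta_t=\sum_{w\in W_+}(\Delta_w-g\Delta_w)$$
defines a class in $H^2_G(\widetilde T_{b_t}(\mathbb C);\mathbb Z(1))$. The deck transformation reverses the orientation of each sphere, so $\Delta_t$ pairs to zero with forms from $S$.

Near $w$ write $\varphi=\varphi_w(u,v,b)\,du\wedge dv$. On $S^2$ the form $du\wedge dv/z$ is the area form $dA$. Hence
$$\int_{\Delta_w}\frac\varphi z=t_w\int_{S^2}\varphi_w(t_wu,t_wv,b_t)\,dA .$$
It follows that $\int_{\Delta_t}\varphi/z=i\,\Phi(t)(\varphi)$, where $\Phi$ is a smooth map to $H^0(S;K_S+L)^*$ with $\Phi(0)=0$. For real $\varphi$,
$$d_0\Phi(t)(\varphi)=8\pi\,\mathrm{Im}\sum_{w\in W_+}t_w\,\varphi_w(0,0,b_0).$$
A real section annihilated by the image of $d_0\Phi$ vanishes on $W_+$, and therefore on $W$. By Lemma 1.2(b), $d_0\Phi$ is surjective.

The implicit function theorem now shows that, for a sufficiently large integer $m$, the equation
$$\Phi(t)+\frac1{2m}\,\Pi(b_t)=0$$
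has a small solution $t$. Take $b=b_t$ and $\delta=m[\Delta_t]$. ∎

*Proof of Theorem 0.1.* We use the real Lefschetz $(1,1)$ theorem ([Kr1]; [B-W1, Proposition 2.8]). It says that, on a smooth projective real variety $T$, a class in $H^2_G(T(\mathbb C);\mathbb Z(1))$ with zero image in $H^2(T(\mathbb C);\mathcal O)$ is the class of a line bundle on $T$.

Assume (iii). The case $\Theta=\emptyset$ is trivial. Otherwise, by Lemma 1.4 and Serre duality, $\eta_b+2\delta$ is the class of a line bundle. So the reduction of $\eta_b$ modulo $2$ vanishes on a dense Zariski open set. By Lemma 1.3(a), the quadratic extension $\mathbb R(T_b)$ splits $\alpha(\Theta)$.

Thus $\alpha(\Theta)$ is represented over $\mathbb R(X)$ by a quaternion algebra. Since $X$ is a regular surface and the class is unramified on $X$, a maximal order in this algebra is an Azumaya algebra [A-G]. Its class is $\alpha(\Theta)$, because $Br(X)\to Br(\mathbb R(X))$ is injective. This proves (ii).

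Condition (ii) implies (i), since $\alpha(\Theta)$ cuts out $\Theta$. Condition (i) implies (iii): write the generic fibre of the algebra as $(-f_1,-f_2)$.

Suppose that $\Theta$ is compact, and embed $X$ in $\mathbb P^M$ as a locally closed subvariety. Then $\Theta$ is disjoint from the closure of $X(\mathbb R)\setminus\Theta$ in $\mathbb P^M(\mathbb R)$. By the Stone–Weierstrass theorem, some rational function is positive on the first set and negative on the second. So (iii) holds.

For any $\Theta$, the index of $\alpha(\Theta)$ over $\mathbb C(X)$ divides $2$, because period equals index on complex surfaces [dJ]. Hence $\alpha(\Theta)$ is the class of an Azumaya algebra of degree $4$. Algebras of odd degree split at all real points. The last assertion follows. ∎

*Remark 1.5.* Degree $4$ does occur. Let $X=\mathbb G_m^2$, and let $\Theta$ be the union of three quadrants. In the region $0<|y|\ll|x|\ll1$, a rational function has the sign of a monomial. Hence a generically basic union of components consists of $0$, $1$, $2$ or $4$ quadrants.

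## §2. The proof of Theorem 0.3

In this section all coefficients are $\mathbb F_2$. Put $\Lambda=H^*(G;\mathbb F_2)=\mathbb F_2[\omega]$.

Let $B$ be a compact triangulated $G$-space with fixed set $F$. Its equivariant homology $H_*(B;G)$ is the homology of $C_*(B)\otimes\Lambda$ with the differential $\partial+(1+g)\omega$. Here $\omega$ lowers the degree by one. The $\Lambda$-dual complex computes $H^*_G(B)$.

After $\omega$ is inverted, $H_*(B;G)$ becomes $H_*(F)\otimes\Lambda[\omega^{-1}]$; see [M-vH, §2]. So a class $x\in H_j(B;G)$ has a localization
$$\sum_i x_i\,\omega^{i-j},\qquad x_i\in H_i(F).$$
Put $\nu(x)=x_0$. The maps $\xi_n:H^n_G(B)\to H^0(F)$ are defined as in (0–2).

**Lemma 2.1.** *If $\nu(x)=0$ for all $x$ of degree greater than $n$, then $\xi_n$ is onto. The converse holds when $F$ is finite.*

*Proof.* Let $e\in H^0(F)$. Consider the $\Lambda$-linear map sending $x\in H_j(B;G)$ to $\langle e,\nu(x)\rangle\,\omega^{n-j}$. By the hypothesis it takes values in $\Lambda$. By the universal coefficient theorem over the principal ideal domain $\Lambda$, it is the pairing with some $y\in H^n_G(B)$. Inverting $\omega$, we find $y|_F=e\,\omega^n$. Thus $\xi_n(y)=e$.

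Now let $F$ be finite, $y\in H^n_G(B)$ and $x\in H_j(B;G)$ with $j>n$. The element
$$\langle y,x\rangle=\langle\xi_n(y),\nu(x)\rangle\,\omega^{n-j}$$
belongs to $\Lambda$, so it is zero. If $\xi_n$ is onto, this forces $\nu(x)=0$. ∎

Embed $X$ in $\mathbb P=\mathbb P^M$. For a closed subset $Z\subset\mathbb P$, let $H^{p,q}_Z$ be the motivic cohomology of $\mathbb P$ with supports in $Z$. We recall the facts we need.

**(A)** For a smooth variety, $H^{p,q}=0$ if $p>2q$. The map $H^{p,q}\to H^p_{et}$ is bijective for $p\le q$ and injective for $p=q+1$ [V2].

**(B)** One has $H^{*,*}(\mathbb R)=\mathbb F_2[\rho,\tau]$, where $\rho=(-1)$ has bidegree $(1,1)$ and $\tau$ has bidegree $(0,1)$. The étale realization sends $\rho$ to $\omega$ and $\tau$ to $1$. Over a field which is not formally real, $\rho$ is nilpotent.

**(C)** For a finite set $E$ of non-negative integers, let $Q_E=\prod_{i\in E}Q_i$ be the product of Milnor operations. The operation $Q_i$ has bidegree $(2^{i+1}-1,2^i-1)$, so $Q_E$ lowers $2q-p$ by $|E|$. The total operation
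$$\lambda(x)=\sum_EQ_E(x)\prod_{i\in E}\tau_i$$
is multiplicative, where the variables $\tau_i$ satisfy $\tau_i^2=\rho\tau_{i+1}$. Moreover $\lambda(\tau)=\tau+\rho\tau_0$. This is the coaction of the dual Steenrod algebra, taken modulo its polynomial generators [V1, §§12–13].

We draw some consequences. Stratify $X$ by smooth varieties, all of codimension at least $M-d$ in $\mathbb P$. By (A), the Thom isomorphism and the five lemma,
$$H_X^{p,q}=0\quad\text{if }p>2q, \tag{2–1}$$
$$H_X^{p,q}\xrightarrow{\ \sim\ }H_{2M-p}(X(\mathbb C);G)\quad\text{if }p\le q+M-d. \tag{2–2}$$
In (2–2), étale cohomology with supports is identified with equivariant homology by the comparison theorem and Poincaré duality.

If $Z(\mathbb R)=\emptyset$, then by (B) we can stratify $Z$ by smooth varieties on which $\rho$ is nilpotent. Hence
$$H_Z^{*,*}[\rho^{-1}]=0\quad\text{if }Z(\mathbb R)=\emptyset. \tag{2–3}$$

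By (A), $\lambda$ fixes the hyperplane class $h\in H^{2,1}(\mathbb P)$. It also fixes the class $(u)\in H^{1,1}$ of any unit, and in particular $\rho$. Indeed, it suffices to check this on $\mathbb G_m$, where for $E\ne\emptyset$ the class $Q_E(u)$ lies in a group which vanishes by (A) or is a Chow group of positive codimension.

The push-forward
$$\pi:H_X^{p,q}\to H^{p,q}(\mathbb P)\to H^{p-2M,\,q-M}(\mathbb R)$$
takes the coefficient of $h^M$. It therefore commutes with $\lambda$.

Finally, let $E$ be defined by $d=\sum_{i\in E}2^i$. From (C),
$$\lambda(\tau^d)=\prod_{i\in E}\bigl(\tau^{2^i}+\rho^{2^{i+1}-1}\tau_i\bigr),\qquad\text{so}\qquad Q_E(\tau^d)=\rho^{2d-\sigma(d)}. \tag{2–4}$$

*Proof of Theorem 0.3(i).* Let $x\in H_j(X(\mathbb C);G)$ with $j>2d-\sigma(d)$, and let $e\in H^0(X(\mathbb R))$. By Lemma 2.1, it is enough to prove that
$$c=\langle e,\nu(x)\rangle$$
is zero.

By (2–2) we can regard $x$ as an element of $H_X^{p,q}$ with
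$$p=2M-j,\qquad q=M+d-j.$$
Then $2q-p=2d-j<\sigma(d)=|E|$. By (2–1),
$$Q_E(x)=0. \tag{2–5}$$

By the Stone–Weierstrass theorem, there are a Zariski open set $U\subset\mathbb P$ containing $X(\mathbb R)$ and a unit $u$ on $U$ which, on $X(\mathbb R)$, is negative exactly where $e=1$. Put $Z=X\setminus U$. This set has no real points. By (2–3) and the localization sequence, for some $a\ge j$ there is a class
$$y\in H_X^{p+a,\,q+a}\qquad\text{with}\qquad y|_U=\rho^{a-1}\,(u)\,x|_U .$$

The realization of $(u)$ restricts to $e\,\omega$ on $X(\mathbb R)$. So the localization of the realization of $y$ is $e\,\omega^a$ times that of $x$. Pushing forward to a point, we see that $\pi(y)$ has realization $c\,\omega^{a-j}$. Its bidegree is $(a-j,\ a-j+d)$, so (B) gives
$$\pi(y)=c\,\rho^{a-j}\tau^d. \tag{2–6}$$

Since $\lambda$ fixes $\rho$ and $(u)$, equation (2–5) gives $Q_E(y)|_U=0$. Thus $Q_E(y)$ comes from $H_Z^{*,*}$ and is killed by a power of $\rho$. As $\mathbb F_2[\rho,\tau]$ is a domain, $\pi Q_E(y)=0$. On the other hand, (2–4) and (2–6) give
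$$\pi Q_E(y)=Q_E\pi(y)=c\,\rho^{\,a-j+2d-\sigma(d)}.$$
Therefore $c=0$. ∎

For optimality, we first treat the dimensions $m=2^i\ge2$. Let $Y_m\subset\mathbb P^{m+2}$ be given by
$$x_0^2+\dots+x_m^2=0,\qquad u_0u_1=\sum_{k=0}^m k\,x_k^2 .$$
Its only singular points are its two points with $x=0$. Near each of them, $Y_m$ is the affine cone over the quadric $\mathcal Q=\{\sum x_k^2=0\}\subset\mathbb P^m$. So $Y_m$ is normal and geometrically integral.

Let $\iota(u,x)=(u,-x)$ and put $X_m=Y_m/\iota$. A real point of $X_m$ comes from a point with $u$ real and $x$ either real or purely imaginary. In both cases $x=0$. Thus $X_m(\mathbb R)$ consists of two points $p_0,p_1$.

**Lemma 2.2.** *Every class $y\in H^{2m-2}_G(X_m(\mathbb C))$ takes the same value at $p_0$ and $p_1$.*

*Proof.* The cover $Y_m\to X_m$ is branched at $p_0$, at $p_1$, and along $Z=\{u_0=u_1=0\}$. The variety $Z$ has dimension $m-2$ and no real points.

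Remove from $X_m(\mathbb C)$ the images of small invariant conical neighbourhoods of the two points and of a tubular neighbourhood of $Z$, and divide by $G$. We obtain a compact $2m$-manifold with boundary $N_0\sqcup N_1\sqcup N_Z$. It carries the class $\theta\in H^1$ of the double cover. Since the boundary is null-homologous,
$$\langle\theta y,N_0\rangle+\langle\theta y,N_1\rangle+\langle\theta y,N_Z\rangle=0.$$

The last term is zero. Indeed, $y|_{N_Z}$ is pulled back from $Z(\mathbb C)/G$, which has real dimension $2m-4$.

On $N_k$ we have $y=y(p_k)\,\omega^{2m-2}$. The manifold $N_k$ is a circle bundle over $\mathcal Q(\mathbb C)/G=Gr_2(\mathbb R^{m+1})$, and $\theta$ is non-zero on its fibres. On this Grassmannian $\omega=w_1$. Hence
$$\langle\theta y,N_k\rangle=y(p_k)\,\bigl\langle w_1^{2m-2},Gr_2(\mathbb R^{m+1})\bigr\rangle .$$
By Pieri's rule, the last factor is the Catalan number $\frac1m\binom{2m-2}{m-1}$ modulo $2$. This number is odd because $m$ is a power of $2$. ∎

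*Proof of Theorem 0.3(ii).* For $m=2^i\ge2$, put $B_m=X_m(\mathbb C)$. For $m=1$, let $X_1$ be the real elliptic curve $\mathbb C/(\mathbb Z+\sqrt{-1}\,\mathbb Z)$, and let $B_1$ be the image of the imaginary axis. This is an invariant circle with one fixed point on each of the two real components.

In all cases $\xi_{2m-2}$ is not onto for $B_m$. By Lemma 2.1, there is a class $x_m\in H_*(B_m;G)$ of degree at least $2m-1$ with $\nu(x_m)\ne0$.

Write $d=\sum_{i\in E}2^i$ and put
$$X=\prod_{i\in E}X_{2^i},\qquad B=\prod_{i\in E}B_{2^i}\subset X(\mathbb C).$$
The cross product $x$ of the classes $x_{2^i}$ has degree at least $2d-\sigma(d)$. Its localization is the product of the localizations, so $\nu(x)\ne0$.

By Lemma 2.1, $\xi_n$ is not onto for $B$ when $n<2d-\sigma(d)$. The fixed points of $B$ lie in different components of $X(\mathbb R)$. Hence $\xi_n$ is not onto for $X$ either. ∎

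## §3. The proofs of Theorem 0.4 and Proposition 0.5

*Proof of Theorem 0.4.* Put $F=X(\mathbb R)$. The Kummer sequences and the coefficient sequences give an exact sequence
$$0\to\bigl(H^2_G(X(\mathbb C);\mathbb Z(1))/\mathrm{Pic}\,X\bigr)\otimes\mathbb Q/\mathbb Z\to Br(X)\to\mathrm{Tors}\,H^3_G(X(\mathbb C);\mathbb Z(1))\to0 .$$
The first group is $(\mathbb Q/\mathbb Z)^{b_2^--\rho(X)}$. It is divisible, so the sequence splits.

By equivariant Poincaré duality [M-vH, §3],
$$H^3_G(X(\mathbb C);\mathbb Z(1))\cong\mathbb H^{-1}\bigl(G;\,C_*(X(\mathbb C))\otimes\mathbb Z(1)\bigr).$$
Here $C_*$ is the integral chain complex of an invariant triangulation, with $C_j$ placed in degree $-j$. The groups $H^l(G;C_j\otimes\mathbb Z(1))$ are as follows:

- for $l=0$, the group $D_j=C_j(X(\mathbb C),F)\otimes_G\mathbb Z(1)$;
- for odd $l$, the group $C_j(F;\mathbb F_2)$;
- for even $l>0$, zero.

The complex $C_*(X(\mathbb C),F)$ is free over $\mathbb Z[G]$, and its $H_0$ vanishes. Hence $H_0(D_*)=0$ and $H_1(D_*)=A$.

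In the hypercohomology spectral sequence, only $H_1(D_*)$ and $H_2(F;\mathbb F_2)$ have $j-l=1$. No non-zero differential enters or leaves them, since $\dim F=2$ and $H_0(D_*)=0$. We obtain
$$0\to A\to H^3_G(X(\mathbb C);\mathbb Z(1))\to H_2(F;\mathbb F_2)\to0 .$$
The same hypercohomology group for $F$ alone is $H_2(F;\mathbb F_2)=(\mathbb Z/2)^s$. So the inclusion of $F$ splits this sequence. The first formula follows.

The rank of $A$ is the dimension of the anti-invariant part of $H_1(X(\mathbb C);\mathbb Q)$, which is $q$. Also
$$A/2A=H_1(X(\mathbb C)/G,F;\mathbb F_2),$$
and this space has dimension $s-1+k$. Hence $\dim{}_2A=s-1+k-q$, which gives the second formula. ∎

*Proof of Proposition 0.5.* All coefficients are $\mathbb F_2$. By the weak Lefschetz theorem, $H^2_G(X(\mathbb C))\to H^2_G(Y(\mathbb C))$ is bijective. Since $Y$ meets every real component, we may assume that $X=Y$.

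Put $F=X(\mathbb R)$ and $Q=X(\mathbb C)/G$. Consider the Gysin sequence
$$0\to H^2_G(X(\mathbb C))\to H^2(Q\setminus F)\to H^0(F)\xrightarrow{\ \gamma\ }H^3_G(X(\mathbb C)).$$
The map $\gamma$ is injective, being a section of $\xi_3$. By Lefschetz duality on the $6$-manifold $Q\setminus F$,
$$H^2_G(X(\mathbb C))\cong H^2(Q\setminus F)\cong H_4(Q,F).$$

The link of $F$ in $Q$ is $\mathbb{RP}^2$. The boundary map $H_4(Q,F)\to H_3(F)$ sends a class $y$ to the sum of those components of $F$ whose link pairs non-trivially with $y$.

On the link at a point $p$ we have $y=y(p)\,\omega^2$. So this boundary map is $\xi_2$. By exactness, its image is the kernel of $H_3(F)\to H_3(Q)$. ∎
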